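# Greedy Is Optimal for Fully Dynamic Matroid Intersection

Claude

*Autonomous unpublished manuscript*

## Abstract

Matroid intersection is the case of submodular maximization under a matroid constraint in which the objective is itself a matroid rank function. It contains bipartite matching, and offline it can be solved exactly. We study it in the fully dynamic oracle model, where elements are inserted and deleted and the cost of an update is the number of oracle queries.

Any maximal solution is a $2$-approximation. Whether polylogarithmic update time allows a better solution is a long-standing question for matchings. We settle it for matroids, negatively and without complexity assumptions. For every constant $\epsilon>0$, maintaining a $(2-\epsilon)$-approximate solution over $n$ updates requires $n^{\Omega(1/\log\log n)}$ expected amortized queries. This holds for transversal matroids, with rank oracles, and even when all updates are known in advance. We also show that $O(\epsilon^{-1}\log^2 n)$ amortized independence queries suffice for a $(2+\epsilon)$-approximation, so the threshold is exactly $2$.

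The proof builds on the streaming lower bound of Assadi, Jiang and Xiang for matchings. Their instances, like all graphs, are easy in the oracle model. We replace edges by matroid elements that each hide many independent bits, while adding almost nothing to the cost of covering the instance.

## 1 Introduction

A function $f:2^{\mathcal V}\to\mathbb R^{+}$ is *submodular* if the gain from adding an element never increases as the set grows. A *matroid* is a downward-closed set system with the exchange property. Maximizing a monotone submodular function over the independent sets of a matroid is a basic problem in combinatorial optimization, machine learning and auction theory.

In the *fully dynamic* model, the set of available elements changes by insertions and deletions. Banihashem et al. [2] and Dütting et al. [13] gave the first algorithms for this problem. They maintain a $(4+\epsilon)$-approximation with $\tilde O(k)$ and $\tilde O(k^2)$ queries per update, where $k$ is the rank. The query complexity was recently made polylogarithmic [3]. Chen and Peng [12] showed that a factor below $2$ is expensive for general submodular objectives. Those objectives are already hard to optimize offline, so one may hope that well-structured objectives escape the barrier.

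The central structured case is that $f$ is the rank function of a second matroid. This is *matroid intersection*: find a largest set that is independent in two matroids. Offline it is solvable exactly [14], and within $1+\epsilon$ using a nearly linear number of rank queries [11].

Its best-known special case is bipartite matching. A maximal matching, which is a $2$-approximation, can be maintained in polylogarithmic and even constant amortized time [5, 24]. To our knowledge it is still open whether polylogarithmic time allows a better matching. The matroid form of this question is the following.

> **Question.** Can a fully dynamic algorithm with polylogarithmically many queries per update beat the factor $2$ for matroid intersection?

We show that it cannot.

> **Theorem 1 (Main Theorem).** Let $0<\epsilon\le1$. Consider maximizing the rank function of a matroid $\mathcal M_1$ over the independent sets of a matroid $\mathcal M_2$, under a sequence of $n$ insertions and deletions.
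>
> - There is a constant $c=c(\epsilon)>0$ with the following property. For every randomized $(2-\epsilon)$-approximation algorithm there are instances, with $n$ arbitrarily large, on which its expected amortized query complexity is at least $n^{c/\log\log n}$. This holds even if both matroids are transversal, rank queries to both are allowed, and the update sequence is known in advance.
> - There is a randomized $(2+\epsilon)$-approximation algorithm that maintains a common independent set against an oblivious adversary, using $O(\epsilon^{-1}\log^2n)$ amortized independence queries.

The lower bound is the main contribution. We know of no earlier super-polylogarithmic lower bound for dynamic matroid intersection at any constant factor, even a factor close to $1$.

It has two further consequences. First, the factor-$2$ barrier for dynamic submodular maximization under a matroid constraint persists for gross substitutes objectives, since these include rank functions. Second, a polylogarithmic-time algorithm that beats $2$ for matchings must use more about graphs than the two matroid oracles provide in general.

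The theorem concerns oracle queries and explicit solutions. It gives no lower bound for explicitly given graphs or for estimating only the optimal value. We do not know whether the exponent can be made a constant.

### 1.1 Preliminaries

**Notations.** We write $[x]=\{1,\dots,x\}$ and $S+e=S\cup\{e\}$. For a vector $\sigma$, we write $\sigma_{<p}$ for its first $p-1$ coordinates and $\sigma_{\ge p}$ for the rest.

**Matroid.** We use standard facts from [23]. The rank of a set is the size of its largest independent subset. Suppose each element $e$ has a finite *neighborhood* $\Gamma(e)$. The sets whose elements can be assigned distinct representatives from their neighborhoods form a *transversal matroid*. In it, the rank of $S$ is at most $|\bigcup_{e\in S}\Gamma(e)|$.

**Access Model.** The matroids $\mathcal M_1,\mathcal M_2$ have a common ground set $\mathcal V$, and $f$ is the rank function of $\mathcal M_1$. A *rank query* returns the rank of a subset of $\mathcal V$ in one of the matroids. An *independence query* is weaker and only reports whether the subset is independent. As in [2], any subset of $\mathcal V$ may be queried.

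**Dynamic Model.** Let $V_t$ be the set of *live* elements after $t$ updates, with $V_0=\emptyset$. Let $OPT_t$ be the maximum of $f(S)$ over sets $S\subseteq V_t$ independent in $\mathcal M_2$. This equals the maximum size of a common independent subset of $V_t$.

An *$\alpha$-approximation algorithm* reports such a set $S_t$ after each update, with $\alpha\cdot\mathbb E[f(S_t)]\ge OPT_t$ on every fixed instance. Its *amortized query complexity* is its total number of queries divided by the number of updates.

### 1.2 Our contribution and overview of techniques

Graphs cannot give a query lower bound. If the two matroids encode a bipartite graph, binary search identifies the endpoints of a new edge with $O(\log n)$ queries. After that, an optimal solution can be maintained with no further queries. A hard instance therefore needs elements that hide many bits each. Our construction has three building blocks.

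**First building block: Templates.** We start with two sides of $K$ vertices each. About $2K/3$ vertices per side are *open* and the rest are *closed*. Special elements match almost all open vertices to each other. Every other element is covered by closed vertices, and each closed vertex has a private element.

The optimum is then about $4K/3$, whereas a solution without special elements has value at most about $2K/3$. The special elements arrive in a constant number of levels, and which of them are special is determined only by later levels.

This pattern, and the idea of obtaining it from random walks, are due to Assadi, Jiang and Xiang [1]. We prove the form we need in Appendix A. We realize it with nearly orthogonal vectors, as in [16, 17, 20].

**Second building block: Bundles and gates.** This is the new ingredient. We replace an edge by a *bundle* with many left ports $\ell_j$ and right ports $r_j$, indexed by directions $j$. An element of the bundle is adjacent to a hidden set $A$ of left ports and a hidden set $B$ of right ports. Once later updates select a direction $j$, the element is special exactly when $j\in A\cap B$.

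The difficulty is to cover every non-special element while leaving $\ell_j$ and $r_j$ uncovered. Giving each bundle private ports would multiply the cost of the cover by the number of directions.

Instead, bundles share their ports, and a bundle has ports in direction $j$ only if its *gate* lies in a thin slab orthogonal to $j$. When $j$ is selected, all its other ports lie close to that slab. Covering the slab covers these ports for all such bundles at once, at a cost that is a small fraction of $K$.

**Third building block: Reduction to communication.** Following [12], the updates traverse a tree whose batches shrink geometrically with depth. Each batch is then tested in every direction, at constant amortized cost in updates.

Alice holds the sets $A$ and Bob holds the sets $B$, so each oracle answer is a short message. An algorithm that beats $2$ must find many intersections. By an information argument in the style of [4], this costs communication proportional to the number of hidden bits.

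### 1.3 Related Work

Table 1 lists the bounds in the fully dynamic oracle model.

| problem | result | approx. | query complexity | ref. |
|---|---|---|---|---|
| submodular, matroid | algorithm | $4+\epsilon$ | $\tilde O(k^2)$ | [13] |
| submodular, matroid | algorithm | $4+\epsilon$ | $O(k\log k\log^3(k/\epsilon))$ | [2] |
| submodular, matroid | algorithm | $4+\epsilon$ | $\mathrm{poly}(\log n,1/\epsilon)$ | [3] |
| submodular, cardinality | lower bound | $2-\epsilon$ | $n^{\tilde\Omega(\epsilon)}/k^3$ | [12] |
| matroid intersection | algorithm | $2+\epsilon$ | $O(\epsilon^{-1}\log^2 n)$ | this paper |
| matroid intersection | lower bound | $2-\epsilon$ | $n^{\Omega(1/\log\log n)}$ | this paper |

*Table 1: Fully dynamic results in the oracle model.*

**Known dynamic algorithms.** For graphs, the factor $2$ can be beaten with an arbitrarily small polynomial update time [8]. It can be beaten in polylogarithmic time if only the size of the matching is required [6, 9]. Near-optimal dynamic matching is connected to Ruzsa–Szemerédi graphs [7] and to online matrix-vector multiplication [22]. Blikstad et al. [10] study static matroid intersection with a dynamic oracle.

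**Known lower bounds.** The instances of [12] use a cardinality constraint. For a rank objective under that constraint, every maximal common independent set is optimal, so those instances have no analogue here. Harvey [19] used communication complexity to prove a linear query lower bound for static matroid intersection.

**Known streaming results.** After a sequence of improvements [17, 20], Assadi, Jiang and Xiang [1] proved that $2$ is optimal for one-pass semi-streaming matching. This is the closest earlier result. For general monotone objectives under a matroid constraint, the one-pass threshold is known to be close to $3.146$ [15, 18]. These lower bounds restrict memory, whereas a dynamic algorithm may store and revisit every element.

## 2 Hard instance for dynamic matroid intersection

Fix $\epsilon$ and put $\delta=\epsilon/60$. The construction has one growing parameter $d$. All constants may depend on $\epsilon$.

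### Templates

The following finite object is constructed in Appendix A.

> **Lemma 2 (Templates).** There are an integer $P$, a finite set $O$, and sets $W_L,W_R\subseteq O\times\{\pm1\}^P$ of *winning types*. There is also a set $\mathcal T$ of *templates* $(p,i,\sigma,i',\sigma')$, with $p\in[P]$, $(i,\sigma)\in W_L$ and $(i',\sigma')\in W_R$. With $T=|O|\,2^P$, they satisfy the following.
>
> **(T1)** $|\mathcal T|\ge(2/3-2\delta)T$. No two templates share their left type $(i,\sigma)$ or their right type $(i',\sigma')$.
>
> **(T2)** Let $(p,i,\sigma,i',\sigma')\in\mathcal T$. If $\alpha_{<p}=\sigma_{<p}$, $\alpha'_{<p}=\sigma'_{<p}$ and $\alpha_{\ge p}=\alpha'_{\ge p}$, then $(i,\alpha)\notin W_L$ or $(i',\alpha')\notin W_R$.

We call $p$ the *level* of the template.

### Directions and slots

Fix an even integer $m\ge6P(P+1)/\delta$, and let $b=\lfloor e^{d/(4m^2)}\rfloor$. Choose $v_1,\dots,v_b\in\{\pm1\}^d$ with
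$$|\langle v_j,v_{j'}\rangle|\le d/m\qquad\text{for all } j\ne j'.$$
Such vectors exist. By Hoeffding's inequality, a random pair violates the bound with probability at most $2e^{-d/(2m^2)}$, and there are fewer than $b^2/2$ pairs.

Let $H=(\mathbb Z_{md})^d$. For $y\in H$ and a *direction* $j\in[b]$, define
$$\mathrm{slot}_j(y)=\left\lfloor\frac{\langle y,v_j\rangle\bmod md}{d}\right\rfloor\in\mathbb Z_m .$$
For $0\le s<m$ we have the following.

- **(S1)** If $y$ is uniform in $H$, then $\mathrm{slot}_j(y)$ is uniform in $\mathbb Z_m$.
- **(S2)** $\mathrm{slot}_j(y+sv_j)=\mathrm{slot}_j(y)+s$.
- **(S3)** If $j'\ne j$, then $\mathrm{slot}_j(y+sv_{j'})-\mathrm{slot}_j(y)\in\{-1,0,1\}$.

### Vertices

A *point* $x$ is an array of *blocks* $x_{p,q}\in H$, with rows $p\in[P]$ and columns $q\in\{0,\dots,P\}$. The block $x_{p,0}$ is the *gate* of row $p$. Let $\mathcal X$ be the set of points. The *left vertices* and the *right vertices* are two disjoint copies of $O\times\mathcal X$, each of size $K=|O|\,|\mathcal X|$.

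Consider the complete $b$-ary tree of depth $P$, whose nodes are sequences of directions. A leaf $\mathbf j=(j_1,\dots,j_P)$ labels the vertices as follows.

> **Definition (Labels at a leaf).** The *slot* of block $x_{p,q}$ is $\mathrm{slot}_{j_p}(x_{p,q})$. Its *sign* is $+1$ if the slot is in $\{0,\dots,m/2-1\}$, and $-1$ otherwise. The *signature* of $x$ is the vector in $\{\pm1\}^P$ given by
> $$\mathrm{sig}_q(x)=\prod_{p=1}^{q}\mathrm{sign}(x_{p,q}).$$
> The point $x$ is *fragile* if some block has its slot in $\{-1,0,1\}+\{0,m/2\}$.
>
> The *type* of a vertex $(i,x)$ is $(i,\mathrm{sig}(x))$. The vertex is *open* if $x$ is not fragile and its type is winning on its side. Otherwise it is *closed*.

Three facts follow from the definition, (S1) and (S2).

- **(L1)** On each side, every type has $K/T$ vertices, and at most $\delta K$ vertices have a fragile point.
- **(L2)** $\mathrm{sig}_q(x)$ depends only on column $q$ of $x$ and on $j_1,\dots,j_q$. In particular, gates do not affect signatures.
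- **(L3)** For $1\le p\le q$, adding $\frac m2v_{j_p}$ to block $(p,q)$ negates $\mathrm{sig}_q$. It changes neither the other coordinates of the signature nor fragility.

### Bundles

Let $u=(j_1,\dots,j_{p-1})$ be an internal node of the tree.

> **Definition (Bundles and ports).** A *bundle* at $u$ is a triple $\beta=(\theta,x,s)$, where
>
> - $\theta=(p,i,\sigma,i',\sigma')$ is a template of level $p$;
> - $x$ is a point with $\mathrm{sig}_{<p}(x)=\sigma_{<p}$, a condition that depends only on $u$ by (L2);
> - $s\in\{0,\dots,m-1\}$.
>
> Put $Q=\{q:\sigma_q\ne\sigma'_q\}$. Let $y$ be obtained from $x$ by adding $\frac m2v_{j_q}$ to block $(q,q)$ for each $q\in Q$ with $q<p$. The directions of the bundle are
> $$J_\beta=\{j\in[b]:\mathrm{slot}_j(x_{p,0})=0\}.$$
> For each $j\in J_\beta$, the bundle has two *ports*.
>
> - The left port $\ell_j$ is the left vertex $(i,x')$, where $x'$ is $x$ with $sv_j$ added to the gate of row $p$.
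> - The right port $r_j$ is the right vertex $(i',y')$. Here $y'$ is $y$ with $sv_j$ added to the gate of row $p$, and with $\frac m2v_j$ added to block $(p,q)$ for each $q\in Q$ with $q\ge p$.

### Elements and matroids

Every node of the tree has its own *batch* of elements, and $\mathcal V$ is the disjoint union of the batches. Each element $e$ has neighborhoods $\Gamma_1(e)$ and $\Gamma_2(e)$. These define the transversal matroids $\mathcal M_1$ and $\mathcal M_2$.

*Internal nodes.* The batch of a node of depth $p-1$ has $N_p=b^{P+1-p}$ elements for each bundle at that node. We say these elements have level $p$. An element $e$ of bundle $\beta$ has hidden sets $A_e,B_e\subseteq J_\beta$, and
$$\Gamma_1(e)=\{\ell_j:j\in A_e\},\qquad\Gamma_2(e)=\{r_j:j\in B_e\}.$$

Let $\mu(\eta)$ be the distribution on pairs of bits with
$$\mu(1,1)=\eta,\qquad\mu(0,0)=\frac{1-\eta}2,\qquad\mu(1,0)=\mu(0,1)=\frac{1-\eta}4 .$$
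Put $\lambda=\ln(1/\delta)$ and $\eta_p=\lambda/N_p$. For large $d$ we have $\eta_p\le1/2$. Independently for each level-$p$ element $e$ and each $j\in J_\beta$, draw the pair $(\mathbb 1[j\in A_e],\mathbb 1[j\in B_e])$ from $\mu(\eta_p)$.

*Leaves.* Introduce a spare vertex $z^*$ for every vertex $z$. The batch of a leaf has one element for each vertex $z$ that is closed at that leaf. If $z$ is a left vertex, this element has $\Gamma_1=\{z\}$ and $\Gamma_2=\{z^*\}$. If $z$ is a right vertex, it has $\Gamma_1=\{z^*\}$ and $\Gamma_2=\{z\}$.

Both matroids have rank at most $2K$.

### Update sequence

Traverse the tree depth-first. Insert the batch of a node on entering it, and delete the batch on leaving it. The ground set and the update sequence are fixed, and only the hidden sets are random.

A node has at most $mT|\mathcal X|=m2^PK$ bundles. So each level has at most $m2^PKb^P$ elements in total, and the leaves have at most $2Kb^P$. The number of updates is therefore
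$$n=O(Kb^P).\tag{1}$$

## 3 Analysis of the hard instance

We prove the first part of Theorem 1 in four steps.

**Step 1: Cover.** A solution without special elements has value at most the number of closed vertices.

**Step 2: Optimum.** The optimum is about twice that number.

**Step 3: Communication.** A short protocol finds few special elements.

**Step 4: Query complexity.** Combining these gives the lower bound.

"At the leaf $\mathbf j$" refers to the moment when the batch of $\mathbf j$ has been fully inserted. The live elements are then exactly the batches on the path from the root to $\mathbf j$. A live element $e$ of level $p$ is *special* if $j_p\in A_e\cap B_e$. Let $U_{\mathbf j}$ be the number of closed vertices on both sides together.

### 3.1 Covering the non-special elements

**Lemma 3.** At any leaf $\mathbf j$, let $S$ be a set of live elements that is independent in $\mathcal M_2$. Then $f(S)$ is at most $U_{\mathbf j}$ plus the number of special elements of $S$.

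*Proof.* We claim that for every live non-special element $e$, at least one of $\Gamma_1(e)$ and $\Gamma_2(e)$ consists only of closed vertices. This is clear for the leaf batch. So let $e$ have level $p$ and belong to a bundle $\beta=(\theta,x,s)$, with $\theta$ and $y$ as in the definition of bundles.

*Case 1: $j_p\in J_\beta$.* The points $x$ and $y$ have the same gate in row $p$, and its slot is $0$. For $j\ne j_p$, the ports $\ell_j$ and $r_j$ add $sv_j$ to this gate. By (S3) its slot is then in $\{-1,0,1\}$, so both ports are closed. As $e$ is not special, $j_p\notin A_e$ or $j_p\notin B_e$. The corresponding neighborhood consists only of closed vertices.

*Case 2: $j_p\notin J_\beta$.* Suppose that some left port $\ell_j$ and some right port $r_{j'}$ of $\beta$ are both open. Note that $j'\neq j_p$.

The point of $\ell_j$ differs from $x$ only in a gate, so its signature is $\mathrm{sig}(x)$. The point of $r_{j'}$ differs from $y$ only by multiples of $v_{j'}$ in row $p$. By (S3), each of its slots is within $1$ of the corresponding slot of $y$. Since this point is not fragile, all its signs agree with those of $y$, and its signature is $\mathrm{sig}(y)$. Hence $(i,\mathrm{sig}(x))\in W_L$ and $(i',\mathrm{sig}(y))\in W_R$.

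On the other hand, the definition of a bundle and (L3) give
$$\mathrm{sig}_{<p}(x)=\sigma_{<p},\qquad\mathrm{sig}_{<p}(y)=\sigma'_{<p},\qquad\mathrm{sig}_{\ge p}(x)=\mathrm{sig}_{\ge p}(y).$$
This contradicts (T2). So all left ports or all right ports of $\beta$ are closed, which proves the claim.

Split the non-special elements of $S$ into $S_1$, those whose $\Gamma_1$ consists of closed vertices, and the rest $S_2$. Then $f(S_1)$ is at most the number of closed left vertices. Since $S_2$ is independent in $\mathcal M_2$, the claim shows that $f(S_2)\le|S_2|$ is at most the number of closed right vertices. Subadditivity of $f$ finishes the proof. ∎

### 3.2 Value of the optimum

**Lemma 4.** At every leaf $\mathbf j$,
$$U_{\mathbf j}\le\left(\tfrac23+6\delta\right)K\qquad\text{and}\qquad\mathbb E[OPT]\ge U_{\mathbf j}+\left(\tfrac23-4\delta\right)K,$$
where the expectation is over the hidden sets.

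*Proof.* Consider all pairs $(\theta,w)$ in which $\theta=(p,i,\sigma,i',\sigma')$ is a template and $w$ is a non-fragile point with $\mathrm{sig}(w)=\sigma$. By (T1) and (L1), there are at least $(2/3-3\delta)K$ such pairs.

For such a pair, obtain $w'$ from $w$ as follows. For each $q$ with $\sigma_q\ne\sigma'_q$, add $\frac m2v_{j_{\min(p,q)}}$ to block $(\min(p,q),q)$. By (L3), $w'$ is not fragile and has signature $\sigma'$. So the left vertex $(i,w)$ and the right vertex $(i',w')$ are both open.

For fixed $\theta$, the map $w\mapsto w'$ is a translation. Different templates use different types on both sides. Hence all these vertices are distinct. Each side thus has at least $(2/3-3\delta)K$ open vertices, which gives the bound on $U_{\mathbf j}$.

Next, let $s$ be the slot of the gate $w_{p,0}$, and obtain $x$ from $w$ by subtracting $sv_{j_p}$ from that gate. Then $\beta=(\theta,x,s)$ is a bundle at the node $(j_1,\dots,j_{p-1})$, and $j_p\in J_\beta$ by (S2). Its ports in direction $j_p$ are
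$$\ell_{j_p}=(i,w)\qquad\text{and}\qquad r_{j_p}=(i',w').$$
In particular, different pairs $(\theta,w)$ give different bundles.

The bundle $\beta$ contains a special element with probability $1-(1-\eta_p)^{N_p}\ge1-\delta$. If it does, select one, and represent it by $(i,w)$ in $\mathcal M_1$ and by $(i',w')$ in $\mathcal M_2$. Add the whole leaf batch, which uses only closed and spare vertices. The result is a common independent set of live elements. Its expected size is at least
$$U_{\mathbf j}+(1-\delta)(2/3-3\delta)K\ge U_{\mathbf j}+(2/3-4\delta)K.\qquad∎$$

### 3.3 Finding special elements needs communication

The next lemma is proved in Appendix B.

**Lemma 5.** Let $(A_c,B_c)$ be finitely many independent pairs of bits, each drawn from $\mu(\eta_c)$ for some $0<\eta_c\le1/2$. Alice holds all bits $A_c$ and Bob holds all bits $B_c$. They run a public-coin protocol with a prefix-free transcript $\Pi$ of $|\Pi|$ bits.

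Let $\mathcal C$ be a set of coordinates with $\eta_c=\eta$. For $c\in\mathcal C$, let $z_c\in[0,1]$ be determined by $\Pi$ and the public coins. Then
$$\mathbb E\sum_{c\in\mathcal C}z_cA_cB_c\ \le\ \eta\left(8\,\mathbb E\sum_{c\in\mathcal C}z_c+64\,\mathbb E|\Pi|\right).$$

### 3.4 Application of the lemmas: Query complexity

*Proof of the first part of Theorem 1.* Run a $(2-\epsilon)$-approximation algorithm on the random instance. Let $S_{\mathbf j}$ be its output at the leaf $\mathbf j$, and let $s_p(\mathbf j)$ be the number of special level-$p$ elements in $S_{\mathbf j}$.

Since $1/(2-\epsilon)\ge1/2+\epsilon/4$, Lemmas 3 and 4 give, at every leaf,
$$
\begin{aligned}
\mathbb E\sum_{p=1}^Ps_p(\mathbf j)
&\ge\left(\tfrac12+\tfrac\epsilon4\right)\left(U_{\mathbf j}+\left(\tfrac23-4\delta\right)K\right)-U_{\mathbf j}\\
&\ge\left[\left(\tfrac12+\tfrac\epsilon4\right)\left(\tfrac23-4\delta\right)-\left(\tfrac12-\tfrac\epsilon4\right)\left(\tfrac23+6\delta\right)\right]K\\
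&\ge\left(\tfrac\epsilon3-5\delta\right)K=\frac{\epsilon K}4 .
\end{aligned}\tag{2}
$$

Give Alice all sets $A_e$ and Bob all sets $B_e$. Then Alice knows $\mathcal M_1$ and Bob knows $\mathcal M_2$. Both know the update sequence, and they use public coins as the algorithm's randomness.

They simulate the algorithm. Each query is answered by the player who knows the relevant matroid, using $\lceil\log_2(2K+1)\rceil$ bits. The transcript $\Pi$ and the coins determine every output $S_{\mathbf j}$.

Fix a level $p$. Its coordinates are the pairs $c=(e,j)$, where $e$ is an element of a bundle $\beta$ at a node $u$ of depth $p-1$, and $j\in J_\beta$. Let $z_c$ be the fraction of the leaves $\mathbf j$ in the subtree of the child $(u,j)$ for which $e\in S_{\mathbf j}$. There are $b^p$ nodes of depth $p$, and every output has at most $2K$ elements. Hence
$$\sum_cz_c\le2Kb^p\qquad\text{and}\qquad\sum_cz_cA_cB_c=b^p\cdot\operatorname*{avg}_{\mathbf j}\,s_p(\mathbf j),$$
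where the average is over all leaves.

Apply Lemma 5 with $\eta=\lambda/b^{P+1-p}$. This gives
$$\mathbb E\,\operatorname*{avg}_{\mathbf j}\,s_p(\mathbf j)\le\lambda\left(\frac{16K}{b}+\frac{64\,\mathbb E|\Pi|}{b^{P+1}}\right).$$
Sum over $p$ and compare with (2). Once $b\ge128P\lambda/\epsilon$, we obtain
$$\mathbb E|\Pi|\ge\frac{\epsilon}{512P\lambda}\,Kb^{P+1}.$$

By (1), the expected number of queries per update is $\Omega(b/\log K)$. Some fixed choice of the hidden sets attains this bound.

Finally, $b=2^{\Theta(d)}$ and $K=|O|(md)^{dP(P+1)}=2^{\Theta(d\log d)}$. Thus $\log n=O(d\log d)$, and so $\log n/\log\log n=O(d)$. It follows that the expected amortized query complexity is $2^{\Omega(d)}\ge n^{c/\log\log n}$ for a constant $c>0$ and all large $d$. ∎

The proof uses only that each answer is short and depends on one matroid. It therefore applies to any such oracles with polylogarithmically long answers.

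## 4 Dynamic algorithm for matroid intersection

We now prove the second part of Theorem 1. The algorithm combines the random-order greedy levels of [2] with periodic rebuilding, as in [3, 21].

An element $e$ *extends* a common independent set $I$ if $e\notin I$ and $I+e$ is a common independent set. This can be tested with two queries.

Let $L=\lceil\log_2n\rceil$ and $r=\lceil\log_2(3/\epsilon)\rceil$. Level $\ell\in\{0,\dots,L\}$ has period $\pi_\ell=\max(1,2^{\ell-r})$ and stores sets $I_\ell$ and $R_\ell$. All levels are built empty at time $0$. A dummy level $L+1$ stays empty and is never rebuilt.

After update $t$, call Rebuild$(\ell)$ for each $\ell$ such that $\pi_\ell$ divides $t$, in decreasing order of $\ell$. Then report $I_0\cap V_t$.

> **Rebuild$(\ell)$**
>
> 1. Take the live elements that are in $R_{\ell+1}$ or were inserted since level $\ell+1$ was last built. Let $C$ be those among them that extend $I_{\ell+1}$.
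> 2. Scan $C$ in uniformly random order, greedily extending $I_{\ell+1}$. Let $e_1,e_2,\dots$ be the chosen elements.
> 3. Let $C_i$ denote the elements of $C$ that extend $I_{\ell+1}\cup\{e_1,\dots,e_i\}$. Find by binary search the least $i\ge0$ with $|C_i|<2^\ell$.
> 4. Set $I_\ell\gets I_{\ell+1}\cup\{e_1,\dots,e_i\}$ and $R_\ell\gets C_i$.

The sets $C_i$ are decreasing and the last one is empty, so Step 3 is well defined.

**Lemma 6 (Query complexity).** The algorithm makes $O(\epsilon^{-1}\log^2n)$ amortized queries.

*Proof.* We have $|R_{\ell+1}|<2^{\ell+1}$, and at most $2^{\ell+1}$ insertions have occurred since level $\ell+1$ was built. So Rebuild$(\ell)$ examines at most $2^{\ell+2}$ elements and makes $O((\ell+1)2^\ell)$ queries. It runs once in every $\pi_\ell\ge2^{\ell-r}$ updates. Summing over the levels gives $O(2^rL^2)$. ∎

**Lemma 7 (Approximation guarantee).** At every time $t$, we have $(2+\epsilon)\,\mathbb E|I_0\cap V_t|\ge OPT_t$.

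*Proof.* Let $t_\ell\le t$ be the last time level $\ell$ was built. We claim that $R_\ell$ contains every element of $V_{t_\ell}$ that extends $I_\ell$. This is trivial for $\ell=L+1$. For $\ell\le L$, such an element also extends $I_{\ell+1}$. By induction it was in $R_{\ell+1}$ or was inserted after time $t_{\ell+1}$. So it lies in $C$, and hence in $R_\ell$.

Since $t_0=t$ and $R_0=\emptyset$, every live element is spanned by $I_0$ in one of the two matroids. An optimal common independent set has at most $|I_0|$ elements in each of these spans. Thus $|I_0|\ge OPT_t/2$.

It remains to bound the number of deleted elements in $I_0$. Consider the rebuild of level $\ell$ at time $t_\ell$. Condition on everything before it and on the scan up to the choice of $e_i$. This determines $C_i$, and $e_{i+1}$ is kept exactly when $|C_i|\ge2^\ell$.

No element of $C_i$ has been scanned yet, so $e_{i+1}$ is uniform in $C_i$. The elements deleted during $(t_\ell,t]$ form a fixed set of size at most $\pi_\ell-1\le2^{\ell-r}$. Hence a kept element is missing from $V_t$ with conditional probability at most $2^{-r}\le\epsilon/3$.

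Summing over all levels and choices gives
$$\mathbb E|I_0\cap V_t|\ge(1-\epsilon/3)\,\mathbb E|I_0|\ge OPT_t/(2+\epsilon).\qquad∎$$

Lemmas 6 and 7 complete the proof of Theorem 1.

## Appendix A: Proof of Lemma 2

This is a self-contained version of the random-walk idea of [1].

Fix an integer $g\ge1/\delta$, and put $h=3g$ and $a=2g-1$. Choose $D$ so that a simple random walk started at $a$ visits $\{0,h\}$ within $D$ steps with probability at least $1-\delta/3$.

View $\omega\in\{\pm1\}^D$ as the steps of a walk started at $a$. The walk *wins* if it reaches $h$ without first visiting $0$. For a winning walk, let $\mathrm{low}(\omega)$ be its lowest position before it reaches $h$. Let $\tau(\omega)\in\{0,\dots,D-1\}$ be the first time it is at that position.

**Claim A.1.** There is a set $\Lambda$ of at least $(2/3-\delta)2^D$ pairs $(\omega,\omega')$ of winning walks, each with $\mathrm{low}(\omega)+\mathrm{low}(\omega')\le h$, such that no two pairs share a first component or a second component.

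*Proof.* For the walk with no time limit, let $G(y)$ be the probability that it wins and its lowest position is at most $y$. By gambler's ruin, $G(y)=a/h$ for $y\ge a$, and
$$G(y)=\frac{h-a}{h-y}\cdot\frac yh\qquad\text{for }0\le y\le a.$$

We first show that
$$G(y)+G(h-1-y)\ge a/h\qquad\text{for }0\le y\le h-1.\tag{3}$$
This is clear if either argument is at least $a$. Otherwise the left side equals
$$\frac{h-a}h\left(\frac h{h-y}+\frac h{y+1}-2\right)\ge\frac{h-a}h\left(2-\frac4{h+1}\right).$$
Now (3) follows from
$$2-\frac4{3g+1}\ge2-\frac3{g+1}=\frac a{h-a}.$$

Form a bipartite graph on two copies of the winning walks of length $D$. Join $\omega$ to $\omega'$ when $\mathrm{low}(\omega)+\mathrm{low}(\omega')\le h$. Each side has at least $(a/h-\delta/3)2^D\ge(2/3-2\delta/3)2^D$ vertices.

Take a nonempty set of vertices on one side, and let $y+1$ be the least value of $\mathrm{low}$ on it. The set has at most $(a/h-G(y))2^D$ members. It has at least $(G(h-1-y)-\delta/3)2^D$ neighbors. By (3), its deficiency is at most $\delta2^D/3$. The defect form of Hall's theorem gives the required matching. ∎

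Let $P=\lceil2D/\delta\rceil$ and $O=\{0,\dots,P-D\}$. The *left walk* of a type $(i,\sigma)$ is $(\sigma_{i+1},\dots,\sigma_{i+D})$, and its *right walk* is the negation of this sequence. Let $W_L$ be the types whose left walk wins, and $W_R$ the types whose right walk wins.

Take any $(\omega,\omega')\in\Lambda$ and any $i,i'\in O$ with $i+\tau(\omega)=i'+\tau(\omega')$. Put $p=i+\tau(\omega)+1\in[P]$. There are $2^{P-D}$ vectors $\sigma$ for which $(i,\sigma)$ has left walk $\omega$. There are equally many vectors $\sigma'$ for which $(i',\sigma')$ has right walk $\omega'$. Fix any bijection between them, and put the resulting tuples $(p,i,\sigma,i',\sigma')$ into $\mathcal T$.

*Proof of (T1).* A left type determines $\omega$ and $i$. These determine $\omega'$, $i'$ and $p$, and then the bijection determines $\sigma'$. The same holds for a right type. Each pair in $\Lambda$ admits at least $|O|-D\ge(1-\delta)|O|$ choices of $(i,i')$. So
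$$|\mathcal T|\ge(2/3-\delta)(1-\delta)T\ge(2/3-2\delta)T.$$

*Proof of (T2).* Index the steps of both walks by the coordinates $q\in[P]$. Through step $p-1$, the left walk of $(i,\alpha)$ follows $\omega$, and the right walk of $(i',\alpha')$ follows $\omega'$. At that moment neither has visited $0$ or $h$. Their positions are $\mathrm{low}(\omega)$ and $\mathrm{low}(\omega')$, which sum to at most $h$.

From step $p$ on, their steps are opposite, because $\alpha_{\ge p}=\alpha'_{\ge p}$. Suppose both win. When the first of them reaches $h$, the other is still running and its position is at most $0$. So the other visits $0$ before it reaches $h$, a contradiction. ∎

## Appendix B: Proof of Lemma 5

We follow the cut-and-paste method of [4]. The claimed inequality is linear, so we may fix the public coins. Information is measured in nats.

For distributions $F,F'$, let $\Delta(F,F')=\sum_\pi\big(\sqrt{F(\pi)}-\sqrt{F'(\pi)}\big)^2$. We use two standard inequalities:
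$$\Delta(F,F')\le2\Delta(F,F'')+2\Delta(F'',F'),\qquad \mathrm{KL}(F\|F')\ge\Delta(F,F').$$
Suppose a uniform bit selects between $F$ and $F'$. Applying both inequalities with the mixture $(F+F')/2$ shows that a sample carries at least $\Delta(F,F')/4$ information about that bit.

Generate each pair $(A_c,B_c)$ from an independent auxiliary variable $W_c$:

- With probability $\eta_c$, set $W_c=*$ and $A_c=B_c=1$.
- With probability $(1-\eta_c)/2$, set $W_c=\mathsf A$, choose $A_c$ uniformly, and set $B_c=0$.
- Otherwise set $W_c=\mathsf B$, set $A_c=0$, and choose $B_c$ uniformly.

Given $W=(W_c)_c$, all input bits are independent. Put $I_c=I(\Pi;A_cB_c\mid W)$. Then
$$\sum_cI_c\le H(\Pi)\le\mathbb E|\Pi|.\tag{4}$$

Fix $c\in\mathcal C$ and a value $w$ of the variables $W_{c'}$ with $c'\ne c$. Let $F^w_{xy}$ be the distribution of $\Pi$ when $(A_c,B_c)=(x,y)$ and the other bits are drawn conditionally on $w$.

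The inputs that produce a given transcript form a rectangle, and the players' other bits are independent given $w$. So $F^w_{xy}(\pi)$ is a function of $(x,\pi)$ times a function of $(y,\pi)$. Hence $F^w_{00}F^w_{11}=F^w_{10}F^w_{01}$ pointwise, and
$$\Delta(F^w_{00},F^w_{11})=\Delta(F^w_{10},F^w_{01})\le2\Delta(F^w_{00},F^w_{10})+2\Delta(F^w_{00},F^w_{01}).$$

Each of the events $W_c=\mathsf A$ and $W_c=\mathsf B$ has probability at least $1/4$. Therefore
$$I_c\ge\frac1{16}\,\mathbb E_w\left[\Delta(F^w_{00},F^w_{10})+\Delta(F^w_{00},F^w_{01})\right]\ge\frac1{32}\,\mathbb E_w\,\Delta(F^w_{00},F^w_{11}).$$

Pointwise, $F^w_{11}\le2F^w_{00}+2\big(\sqrt{F^w_{11}}-\sqrt{F^w_{00}}\big)^2$. Multiply by $z_c\in[0,1]$, sum over transcripts, and average over $w$. This gives
$$\mathbb E[z_c\mid A_c=B_c=1]\le2\,\mathbb E[z_c\mid A_c=B_c=0]+64I_c\le8\,\mathbb E[z_c]+64I_c,$$
where the last step uses $\mathbb P[A_c=B_c=0]\ge1/4$.

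Multiply by $\mathbb P[A_c=B_c=1]=\eta$, sum over $c\in\mathcal C$, and apply (4). ∎
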